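\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\allowdisplaybreaks[1]

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{emp}[dfn]{Example}

\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ut}{\mathbf{u}_{\rm top}}
\newcommand{\vt}{\mathbf{v}_{\rm top}}
\newcommand{\wt}{\mathbf{w}_{\rm top}}
\newcommand{\odeg}{\overline{\deg}\,}

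\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\medskip}
\newenvironment{prfn}[1]{\noindent {\it Proof of #1} \ }{\hfill $\Box$\medskip}

\begin{document}
\title{On the polynomiality of the $L$-deformed hierarchies
of a semisimple Frobenius manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Rossi, Yang and Zhang deformed the hierarchy of topological type of a
semisimple Frobenius manifold by quadratic differential operators, and proved
that the resulting hierarchies have polynomial tau-structures. We give a short
proof of this theorem, in which a change of origin for the times replaces the
computation of a deformation formula for the two-point functions.
\end{abstract}

\section{Introduction}\label{s1}
Dubrovin~\cite{Du} attached to every Frobenius manifold an integrable hierarchy
of hydrodynamic type. In the semisimple case it has a canonical dispersive
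deformation, found by Dubrovin and Zhang~\cite{DZ}. Liu, Rossi, Yang and
Zhang~\cite{LRYZ} placed this deformation in a large family, which contains the
Hodge hierarchies of~\cite{DLYZ} and also non-hamiltonian members. Our purpose
is to give a simpler proof of their main theorem.

Let $M$ be a calibrated semisimple Frobenius manifold with flat coordinates
$\bv=(v^1,\dots,v^n)$ and unity $e=\p/\p v^1$. We work on a coordinate domain,
still called~$M$, on which the data of Theorems~A and~B below are holomorphic.
Greek indices are lowered with the flat metric. The letters $i,j,l$ stand for
pairs $(\al,m)$ with $m\ge0$, and repeated indices are summed. For the times
$\bt=(t^i)$ we put
\[
\p_i=\frac{\p}{\p t^i},\qquad x=t^{1,0},\qquad
\tilde t^{\al,m}=t^{\al,m}-\delta^{\al,1}\delta^{m,1}.
\]
The {\it principal hierarchy} of~$M$ has the form
\beq\label{ph}
\p_j v_\al=\p_x\Omega^{[0]}_{\al,0;j}(\bv).
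\eeq
We write $\vt(\bt)$ for its topological solution and $\F_0(\bt)$ for the
genus~0 free energy (see Section~\ref{s2}).

Let $\cA=\cO(M)[\bv_1,\bv_2,\dots]$ be the ring of differential polynomials,
with $\bv_0=\bv$. Let $\cR$ be obtained from~$\cA$ by inverting the homogeneous
elements of $\cO(M)[\bv_1]$ that have no zeros on $\bv_1=e$. For a function~$f$
of the jet variables we abbreviate
\[
f[\bw]:=f(\bw,\p_x\bw,\p_x^2\bw,\dots).
\]
We set $\deg\bv_k=k$ and $\deg\e=-1$, and give deformation parameters degree~0.
Thus $\sum_g\e^{2g}f_g$ has degree~0 when each $f_g$ is homogeneous of
degree~$2g$. By $\odeg f$ we mean the degree of~$f$ as a polynomial in
$\bv_2,\bv_3,\dots$, where $\bv_k$ has weight $k-1$.

\begin{dfn}[\cite{LRYZ}]\label{def}
An {\em integrable deformation of the principal hierarchy of divergence form}
is a family of pairwise commuting flows
\[
\p_j w_\al=\p_x\Omega_{\al,0;j}[\bw],\qquad \p_{1,0}=\p_x,
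\]
where $\Omega_{\al,0;j}\in\cA[[\e^2]]$ has degree~0 and reduces to
$\Omega^{[0]}_{\al,0;j}$ at $\e=0$. It has a {\em tau-structure} if
\begin{itemize}
\item[a)] $\p_j\Omega_{1,0;i}[\bw]=\p_x\widehat\Omega_{i;j}[\bw]$ for some
$\widehat\Omega_{i;j}\in\cA[[\e^2]]$ of degree~0;
\item[b)] $\Omega_{1,0;\al,0}[\bw]=w_\al$.
\end{itemize}
All coefficients may be formal power series in deformation parameters.
\end{dfn}

We use two known facts about the topological partition function~$Z$ of~$M$.

\smallskip

\noindent {\bf Theorem~A} (\cite{DZ}). {\it One has
$\e^2\log Z=\F_0+\sum_{g\ge1}\e^{2g}F_g[\vt]$, where
\[
F_1=\frac1{24}\log\det\bigl(c^\al_{\beta\gamma}(\bv)v_1^\gamma\bigr)+G(\bv)
\]
with $c^\al_{\beta\gamma}$ the structure constants and $G\in\cO(M)$. For
$g\ge2$ the function $F_g$ lies in~$\cR$, has degree $2g-2$, and satisfies
$\odeg F_g\le3g-3$.}

\smallskip

\noindent {\bf Theorem~B} (\cite{BPS1,BPS2}). {\it Let $\ut$ have components
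$\e^2\p_x\p_{\al,0}\log Z$. There are $\Omega^{\rm DZ}_{i;j}\in\cA[[\e^2]]$ of
degree~0 such that $\e^2\p_i\p_j\log Z=\Omega^{\rm DZ}_{i;j}[\ut]$.}

\smallskip

Consider an operator
\beq\label{L}
L=\e^2a^{ij}\p_i\p_j+b^i_j\,\tilde t^j\p_i+\e^{-2}c_{ij}\,\tilde t^i\tilde t^j,
\eeq
where $a^{ij}=a^{ji}$, $b^i_j$ and $c_{ij}=c_{ji}$ are constants. It is
understood that $L$ acts on formal power series. This means that only finitely
many $a^{ij}$ are nonzero and that, for each~$j$, only finitely many $b^i_j$
are nonzero. With $s$ a formal variable, put $Z_L=e^{sL}Z$. The three numbered
theorems below are due to Liu, Rossi, Yang and Zhang~\cite{LRYZ}, who credit
the last two to joint work with Dubrovin.

\begin{thm}\label{genus}
Suppose that
\beq\label{cond}
e^{-\e^{-2}\F_0}L\bigl(e^{\e^{-2}\F_0}\bigr)=O(1),\qquad\e\to0.
\eeq
\begin{itemize}
\item[(i)] One has $\e^2\log Z_L=\F_0+\sum_{g\ge1}\e^{2g}H_g[\vt]$, where
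$H_g-F_g\in\cR[[s]]$ has degree $2g-2$.
\item[(ii)] Moreover $H_1-F_1\in\cO(M)[[s]]$, and $\odeg H_g\le3g-3$ for
$g\ge2$. In particular, $H_g$ involves no jets beyond $\bv_{3g-2}$.
\end{itemize}
\end{thm}

Rewriting~\eqref{ph} in the new unknowns
\beq\label{qm}
w_\al=v_\al+\sum_{g\ge1}\e^{2g}\p_x\p_{\al,0}H_g
\eeq
gives the {\it $L$-deformed hierarchy}. The main theorem is the following.

\begin{thm}\label{main}
For every operator~\eqref{L} that satisfies~\eqref{cond}, the $L$-deformed
hierarchy is an integrable deformation of divergence form with a tau-structure,
in the sense of Definition~\ref{def}.
\end{thm}

The proof in~\cite{LRYZ} follows the method of Buryak, Posthuma and
Shadrin~\cite{BPS1,BPS2}. One differentiates the two-point functions in~$s$ at
fixed~$\bw$, and checks by computation that all terms containing the times or
the first derivatives of $\log Z_L$ cancel.

We remove these terms at the outset. The equation $\p_sZ_L=LZ_L$ has a Galilean
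symmetry, which lets us move the origin of the times to any point and subtract
from $\log Z$ its tangent there. The initial data then contain only derivatives
of order at least two, which are differential polynomials in~$\ut$. It follows
that the deformed two-point functions and the jets of~$\bw$, taken at a
suitable point, are differential polynomials in~$\ut$ too. Eliminating $\ut$
gives Theorem~\ref{main}. Subtracting only the genus~0 part of the tangent
gives Theorem~\ref{genus}.

Theorems~A and~B concern the undeformed function~$Z$, and they are also the
starting point of~\cite{LRYZ}; other approaches to Theorem~B are surveyed
in~\cite{BLS}. We use no result of~\cite{LRYZ} and none of the deformation
formulas of~\cite{BPS1,BPS2}. The symmetry itself is classical: it says that
$e^{sL}$ normalizes the Heisenberg group, a fact that underlies Givental's
quantization~\cite{Gi}. The closest precedent for our argument is the
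transformation rule of Coates and Iritani~\cite{CI} for potentials re-expanded
at a point of the genus~0 Lagrangian cone. What we add is to centre at the
gradient of the all-genera potential, and to deduce polynomiality from this
choice.

The chief examples of operators~$L$ come from the following result.

\smallskip

\noindent {\bf Theorem~C} (\cite{LYZZ}). {\it The Virasoro-like operators
$L_{m,2k}$ of~$M$, where $m\ge1$ and $1\le k\le[(m+1)/2]$, have the
form~\eqref{L} and satisfy~\eqref{cond}.}

\begin{thm}\label{like}
Let $r_{m,2k}$ be indeterminates. Theorems~\ref{genus}(i) and~\ref{main} remain
true when $Z_L$ is replaced by $\prod e^{r_{m,2k}L_{m,2k}}Z$, with the factors
in any fixed order, or by $\exp\bigl(\sum r_{m,2k}L_{m,2k}\bigr)Z$.
\end{thm}

\noindent {\bf Organization of the paper.}
Section~\ref{s2} collects the genus~0 facts that we need. Section~\ref{s3}
describes the symmetry and proves Theorem~\ref{genus}(i), and Section~\ref{s4}
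proves Theorem~\ref{main}. The remaining sections are not needed for the main
theorem: Section~\ref{s5} proves Theorem~\ref{genus}(ii), and Section~\ref{s6}
proves Theorem~\ref{like} and gives an example.

\section{Review of the principal hierarchy}\label{s2}
In this section we recall some standard facts from~\cite{Du,DZ}.

Write $e_\al=\p/\p v^\al$. The calibration is a family of functions
$\theta_{\al,m}$ on~$M$. Their gradients satisfy
\[
\nabla\theta_{\al,0}=e_\al,\qquad
\frac{\p}{\p v^1}\nabla\theta_{\al,m}=\nabla\theta_{\al,m-1},
\]
where $\nabla\theta_{\al,m}:=0$ for $m<0$. In terms of the Frobenius product,
\eqref{ph} reads $\p_i\bv=\nabla\theta_i\cdot\bv_1$. These flows define
commuting derivations $\p_i$ of~$\cR$, which raise $\deg$ by one and
$\overline{\deg}$ by at most one. The partial derivatives of~$F_1$ lie
in~$\cR$, and $\deg\p_iF_1=1$, $\odeg\p_iF_1\le1$.

The genus~0 two-point functions $\Omega^{[0]}_{i;j}\in\cO(M)$ are symmetric in
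$i,j$ and satisfy
\beq\label{three}
\Omega^{[0]}_{1,0;\al,0}=v_\al,\qquad
\p_l\Omega^{[0]}_{i;j}
=\langle\nabla\theta_i\cdot\nabla\theta_j\cdot\nabla\theta_l,\bv_1\rangle.
\eeq

Let $\cS$ be the ring of power series in $\e^2$ and
$\bt_{>0}=(t^{\al,m})_{m\ge1}$ whose coefficients are holomorphic functions of
$(t^{1,0},\dots,t^{n,0})\in M$. The topological solution is the solution
of~\eqref{ph} in~$\cS$ with $v^\al=t^{\al,0}$ at $\bt_{>0}=0$, and
$\p_i\p_j\F_0=\Omega^{[0]}_{i;j}(\vt)$. It is well known (cf.~\cite{BPS1}) that
identities in~$\cR$ can be tested on this one solution.

\begin{lem}\label{test}
If $f\in\cR$ and $f[\vt]=0$, then $f=0$.
\end{lem}
\begin{prf}
At $\bt_{>0}=0$ we have $\p_x\vt=e$, and hence
$\p_{\beta,m}\p_x^k\vt=\nabla\theta_{\beta,m-k}$. So for every~$N$ the Jacobian
matrix of $(\p_x^k\vt)_{k\le N}$ with respect to $(t^{\beta,m})_{m\le N}$ is
unitriangular there. By the formal inverse function theorem, the Taylor series
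of~$f$ vanishes at every point $(\bv,e,0,0,\dots)$.
\end{prf}

\section{Recentring the $L$-deformed partition function}\label{s3}
In this section we describe the Galilean symmetry and prove
Theorem~\ref{genus}(i).

Put $U=\e^2\log Z$, $W=\e^2\log Z_L$ and
\[
h(q,p)=a^{ij}p_ip_j+b^i_jq^jp_i+c_{ij}q^iq^j.
\]
The equation $\p_sZ_L=LZ_L$ becomes
\beq\label{HJ}
\p_sW=h(\tilde\bt,\p W)+\e^2a^{ij}\p_i\p_jW,\qquad W|_{s=0}=U.
\eeq
This determines $W$ order by order in~$s$ and shows that $W\in\cS[[s]]$.

Choose any elements $p_i\in\cS$. Define $T^i,P_i,C\in\cS[[s]]$ by
\beq\label{char}
\dot T^i=-\frac{\p h}{\p p_i}(\tilde\bT,P),\qquad
\dot P_i=\frac{\p h}{\p q^i}(\tilde\bT,P),\qquad
\dot C=h(\tilde\bT,P)+P_i\dot T^i,
\eeq
with initial values $t^i$, $p_i$ and $U(\bt)$. Here the dot is~$\p_s$, and
$\tilde\bT$ is shifted in the same way as~$\tilde\bt$. By the finiteness
conditions on $a$ and~$b$ and induction on the order in~$s$, each monomial in
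$s,\e,\bt_{>0}$ occurs in only finitely many~$T^i$. Hence the sums
in~\eqref{char} and below are finite coefficient by coefficient, and Taylor's
formula defines $X(\bT)$ for $X\in\cS[[s]]$. Since $\bT=\bt+O(s)$, the lowest
order in~$s$ shows that
\beq\label{inj}
X(\bT)=0\quad\Longrightarrow\quad X=0.
\eeq

Now take new formal variables $\by=(y^i)$ and set
\[
\psi=W(\bT+\by)-P_iy^i-C=\sum_I\psi_I\frac{\by^I}{I!},
\]
where $I$ runs over multi-indices. Thus
\beq\label{coef}
\psi_\emptyset=W(\bT)-C,\qquad
\psi_I=(\p_IW)(\bT)\quad\text{for }|I|\ge2.
\eeq

\begin{lem}\label{gal}
The series $\psi$ satisfies
\beq\label{HJy}
\p_s\psi=h(\by,\p_\by\psi)+\e^2a^{ij}\psi_{y^iy^j}.
\eeq
\end{lem}
\begin{prf}
We have $(\p_iW)(\bT+\by)=P_i+\psi_{y^i}$, so \eqref{HJ} gives
\[
\p_s\psi=h(\tilde\bT+\by,P+\p_\by\psi)+\e^2a^{ij}\psi_{y^iy^j}
+\dot T^i(P_i+\psi_{y^i})-\dot P_iy^i-\dot C.
\]
Since $h$ is a quadratic form, by~\eqref{char} the first term on the right
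equals
\[
h(\tilde\bT,P)+\dot P_iy^i-\dot T^i\psi_{y^i}+h(\by,\p_\by\psi).
\]
Substituting this and the value of~$\dot C$ gives~\eqref{HJy}.
\end{prf}

Equation~\eqref{HJy} does not contain $\bt$, $\bT$ or~$P$. Its solution
therefore stays in the ring in which it starts.

\begin{lem}\label{stay}
Let $(\cB,\bz)$ be $(\cA,\ut)$ or $(\cR,\vt)$. Suppose that for every~$I$ we
have $\psi_I|_{s=0}=\phi_I[\bz]$, with $\phi_I\in\cB[[\e^2]]$ of degree
$|I|-2$. Then $\psi_I=f_I[\bz]$, with $f_I=\phi_I+O(s)\in\cB[[\e^2,s]]$ of
degree $|I|-2$.
\end{lem}
\begin{prf}
Each coefficient of the right-hand side of~\eqref{HJy} is a polynomial in
$\e^2$ and the~$\psi_J$. So \eqref{HJy} can be solved order by order in~$s$
over the ring $\cB[[\e^2]]$, starting from $\sum\phi_I\by^I/I!$. Call the
solution $f=\sum f_I\by^I/I!$. If we set $\deg y^i=-1$, the initial value has
degree~$-2$, and the recursion preserves this property. Finally, $\bz$ does not
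depend on $s$ or~$\by$, so $f[\bz]$ solves the same initial value problem
as~$\psi$.
\end{prf}

\begin{lem}\label{inv}
Let $\cB$ be $\cA$ or~$\cR$. Suppose given elements
$\sigma v_{\al,k}=v_{\al,k}+O(s)$ of $\cB[[\e^2,s]]$ of degree~$k$, for all
$\al$ and $k\ge0$. Then the substitution~$\sigma$, defined by Taylor expansion
in~$s$, is a degree-preserving automorphism of $\cB[[\e^2,s]]$.
\end{lem}
\begin{prf}
The map $1-\sigma$ preserves degrees and raises the order in~$s$. So
$\sum_{N\ge0}(1-\sigma)^N$ is inverse to~$\sigma$.
\end{prf}

Below, $I(\al,k)$ is the multi-index with
$\p_{I(\al,k)}=\p_x^{k+1}\p_{\al,0}$.

\medskip

\begin{prfn}{Theorem~\ref{genus}(i)}
Condition~\eqref{cond} says that $h(\tilde\bt,\p\F_0)=0$. So $\F_0$
solves~\eqref{HJ} at $\e=0$, and by uniqueness
$W=\F_0+\sum_{g\ge1}\e^{2g}\HH_g$ for some series $\HH_g(\bt;s)$.

Choose $p_i=\p_i\F_0$. Then $\bT$ and $C-U(\bt)$ do not involve~$\e$. At $s=0$
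we have $\psi_\emptyset=0$, $\psi_i=\p_i(U-\F_0)$, and $\psi_I=\p_IU$ for
$|I|\ge2$. By Theorem~A and Section~\ref{s2}, Lemma~\ref{stay} applies with
$(\cR,\vt)$. Put $\sigma v_{\al,k}=f_{I(\al,k)}|_{\e=0}=v_{\al,k}+O(s)$.
By~\eqref{coef} at $\e=0$, these elements express the jets of $\vt$ at~$\bT$
through its jets at~$\bt$. In other words,
\beq\label{move}
X[\vt](\bT)=(\sigma X)[\vt]
\eeq
for $X\in\cR[[s]]$, and likewise for $X=F_1$.

Write $f_\emptyset=\sum_g\e^{2g}K_g$, so that $\deg K_g=2g-2$. For $g\ge1$, the
coefficient of $\e^{2g}$ in $W(\bT)=C+\psi_\emptyset$ is
$\HH_g(\bT)=(F_g+K_g)[\vt]$. By \eqref{move} and~\eqref{inj} we get
$\HH_g=H_g[\vt]$ with
\beq\label{Hg}
H_g=F_g+\sigma^{-1}\bigl(F_g-\sigma F_g+K_g\bigr).
\eeq
The expression in parentheses lies in $\cR[[s]]$ and has degree $2g-2$. This
includes the case $g=1$, because $F_1-\sigma F_1$ involves only derivatives
of~$F_1$.
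\end{prfn}

\section{Polynomiality of the tau-structure}\label{s4}
In this section we apply the same lemmas with a different choice of~$p_i$.

\medskip

\begin{prfn}{Theorem~\ref{main}}
Choose $p_i=\p_iU$. At $s=0$ we now have
\[
\psi_\emptyset=0,\qquad\psi_i=0,\qquad\psi_I=\p_IU\quad\text{for }|I|\ge2.
\]
Theorem~B gives $\p_i\p_jU=\Omega^{\rm DZ}_{i;j}[\ut]$ and therefore
$\p_j(\ut)_\al=\p_x\Omega^{\rm DZ}_{\al,0;j}[\ut]$. By the chain rule,
$\p_IU=\phi_I[\ut]$ for $|I|\ge2$, with $\phi_I\in\cA[[\e^2]]$ of degree
$|I|-2$ and $\phi_{I(\al,k)}=v_{\al,k}$. So Lemma~\ref{stay} applies with
$(\cA,\ut)$, and
\beq\label{key}
(\p_IW)(\bT)=f_I[\ut]\qquad\text{for }|I|\ge2.
\eeq

Let $\wt$ have components $\p_x\p_{\al,0}W$, and this time put
$\sigma v_{\al,k}=f_{I(\al,k)}$. The cases $I=I(\al,k)$ of~\eqref{key} show
that $X[\wt](\bT)=(\sigma X)[\ut]$ for all $X\in\cA[[\e^2,s]]$. Using
Lemma~\ref{inv}, define
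\beq\label{Om}
\Omega_{i;j}=\sigma^{-1}f_{ij}\in\cA[[\e^2,s]].
\eeq
This element has degree~0, and
$\Omega_{i;j}[\wt](\bT)=f_{ij}[\ut]=(\p_i\p_jW)(\bT)$. By~\eqref{inj},
\beq\label{poly}
\p_i\p_jW=\Omega_{i;j}[\wt].
\eeq

It remains to compare with Definition~\ref{def}. By Theorem~\ref{genus}(i) and
Lemma~\ref{test}, equation~\eqref{poly} gives the identity
\beq\label{jet}
\Omega^{[0]}_{i;j}+\sum_{g\ge1}\e^{2g}\p_i\p_jH_g=\Omega_{i;j}[\bw]
\eeq
in $\cR[[\e^2,s]]$, where $\bw$ is given by~\eqref{qm}. The left-hand side is
symmetric in $i,j$. It reduces to $\Omega^{[0]}_{i;j}$ at $\e=0$, and it equals
$w_\al$ for $i=(1,0)$, $j=(\al,0)$. By~\eqref{three}, its derivative
along~$\p_l$ is symmetric in $i,j,l$. Hence
\[
\p_jw_\al=\p_x\Omega_{\al,0;j}[\bw],\qquad
\p_j\Omega_{1,0;i}[\bw]=\p_x\Omega_{i;j}[\bw],\qquad
\Omega_{1,0;\al,0}[\bw]=w_\al.
\]
The first of these equations is the $L$-deformed hierarchy, and the other two
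are conditions a) and~b). Since $\bw=\bv+O(\e^2)$, the map $X\mapsto X[\bw]$ is
injective. So these conditions, and the commutativity of the~$\p_j$, hold
identically in the jets of~$\bw$.
\end{prfn}

\begin{rmk}
The proof of~\eqref{poly} does not use~\eqref{cond}. Note also that $\sigma$
treats the jets as independent variables and need not commute with~$\p_x$. Thus
\eqref{Om} does not say that the deformation is a Miura transformation.
\end{rmk}

\section{Degree estimates for the functions $H_g$}\label{s5}
In this section $f$, $K_g$ and~$\sigma$ are as in the proof of
Theorem~\ref{genus}(i).

\medskip

\begin{prfn}{Theorem~\ref{genus}(ii)}
Let $Q$ solve $\p_sQ=h(\by,\p_\by Q)$ with initial value
$\frac12\Omega^{[0]}_{i;j}y^iy^j$. Then $Q=\frac12Q_{ij}y^iy^j$ with
$Q_{ij}=Q_{ji}\in\cO(M)[[s]]$. Put $\Lambda^i_j=b^i_j+2a^{il}Q_{lj}$.
By~\eqref{HJy}, the difference $\chi=f-Q$ satisfies
\beq\label{chi}
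\p_s\chi=\Lambda^i_jy^j\chi_{y^i}
+a^{ij}\bigl(\chi_{y^i}\chi_{y^j}+\e^2\chi_{y^iy^j}+\e^2Q_{ij}\bigr).
\eeq
Set $\odeg y^i=-1$, $\odeg\e^2=-3$ and $\odeg s=0$. By Theorem~A
and~\eqref{three}, all terms of $\chi|_{s=0}$ have $\overline{\deg}\le-3$.
Equation~\eqref{chi} preserves this bound. It follows that
\[
\chi|_{\e=0}=O(\by^3),\qquad\odeg K_g\le3g-3,\qquad
\odeg\sigma v_{\al,k}\le k-1\quad(k\ge1),
\]
and that $\sigma v_{\al,0}\in\cO(M)[[s]]$. So $\sigma$ and $\sigma^{-1}$
preserve $\cO(M)[[s]]$ and do not raise $\overline{\deg}$. For $g\ge2$ the
claim now follows from~\eqref{Hg}.

For $g=1$ it suffices to show that $K_1$ and $\sigma F_1-F_1$ lie in
$\cO(M)[[s]]$. The coefficient of $\e^2$ in~\eqref{chi} at $\by=0$ is
$\p_sK_1=a^{ij}Q_{ij}$, and $K_1|_{s=0}=0$. This settles~$K_1$.

The cubic part $\chi_3$ of $\chi|_{\e=0}$ satisfies
$\p_s\chi_3=\Lambda^i_jy^j\p_{y^i}\chi_3$. It is therefore obtained from its
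initial value by the substitution $\by\mapsto N\by$, where $\dot N=N\Lambda$
and $N|_{s=0}=1$. Comparing third derivatives, by means of \eqref{three},
\eqref{coef}, \eqref{move} and Lemma~\ref{test}, we find
\[
\sigma\langle e_\al\cdot e_\beta,\bv_1\rangle
=\langle\xi_1\cdot\xi_\al\cdot\xi_\beta,\bv_1\rangle,\qquad
\xi_\al:=N^i_{\al,0}\nabla\theta_i=e_\al+O(s).
\]
The right-hand side is the matrix of the bilinear form
$(X,Y)\mapsto\langle X\cdot Y,\bv_1\rangle$ in the frames
$(\xi_1\cdot\xi_\al)$ and $(\xi_\beta)$, which depend only on $\bv$ and~$s$.
Hence $\sigma$ multiplies $\det(c^\al_{\beta\gamma}v_1^\gamma)$ by an element
of $1+s\,\cO(M)[[s]]$, and $\sigma F_1-F_1\in\cO(M)[[s]]$.
\end{prfn}

\section{Application to the Virasoro-like hierarchies}\label{s6}
In this section we pass from one operator to many.

\medskip

\begin{prfn}{Theorem~\ref{like}}
Sections \ref{s3} and~\ref{s4} use two properties of~$U$: it has an expansion
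of the kind stated in Theorem~\ref{genus}(i), and its second derivatives have
the form stated in Theorem~B. The arguments are unchanged if $U$ and~$L$ depend
on finitely many further formal parameters. They show that $W$ has the same two
properties, the second being~\eqref{poly}. By Theorem~C and induction, this
proves the theorem for finite products.

A finite sum $L=\sum r_{m,2k}L_{m,2k}$ also satisfies~\eqref{cond}. The
coefficients of $s^N$ in $W$, $H_g$ and $\Omega_{i;j}$ are then homogeneous
polynomials of degree~$N$ in the~$r_{m,2k}$, so we may put $s=1$.

In both cases $H_g$ and $\Omega_{i;j}$ are unique by Lemma~\ref{test}, and so
they are compatible with setting some $r_{m,2k}$ to zero. Each monomial
involves only finitely many~$r_{m,2k}$, and the theorem follows for the
infinite product and the infinite sum.
\end{prfn}

We end with a check of formula~\eqref{Om}.

\begin{emp}
Let $n=1$, label the times by $m\ge0$, and take
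\[
L=L_{2,2}=\tfrac32\sum_{m\ge0}(2m+3)\,\tilde t^m\p_{m+2}
-\tfrac32\e^2\p_0\p_1.
\]
Let $\phi_I$ and $f_I$ be as in Section~\ref{s4}, and let $f'_I$ be the
coefficient of~$s$ in~$f_I$. For the KdV hierarchy we have
$\phi_{01}=v^2/2+\e^2v_2/12$. So the coefficient of~$s$ in
$\Omega_{0;1}=\sigma^{-1}f_{01}$ is $f'_{01}-vf'_{00}-\e^2f'_{0000}/12$. Modulo
terms of order at least two in $v,v_1,\dots$, equation~\eqref{HJy} gives
\[
f'_{01}\equiv\tfrac92\phi_{12}+\tfrac{15}2\phi_{03}-\tfrac32\e^2\phi_{0011},
\qquad
f'_{0000}\equiv18\phi_{0002}-\tfrac32\e^2\phi_{000001}.
\]
Also $\phi_{mk}\equiv\kappa_m\kappa_k\e^{2m+2k}v_{2m+2k}$, where
$\kappa_m=4^{-m}/(2m+1)!!$. The coefficient of $s\e^6w_6$ in $\Omega_{0;1}[w]$
is therefore
\[
\frac1{640}+\frac1{896}-\frac1{96}+\frac1{240}=-\frac1{280},
\]
in agreement with~\cite[Example~5.4]{LRYZ}.
\end{emp}

\end{document}
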